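# A short proof of the existence of the figure-eight orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Chenciner–Montgomery theorem on the figure-eight solution of the three-body problem, including the shape of the curve. We minimize the action over odd choreographies with no restriction on the dimension of space. Convexity then makes the minimizer unique, and its planarity and mirror symmetry follow. Collisions are excluded by the inequality 4/3 < 3/2. The proof uses no shape sphere, no numerical estimate and no earlier theorem on collisions. It also shows, without a computer, that the eight is the unique minimizer in its symmetry class.

## 1. Introduction

Three unit masses obey Newton's equations
$$\ddot x_i=\sum_{j\ne i}\frac{x_j-x_i}{|x_j-x_i|^3}.$$
Moore [11] found the figure-eight solution numerically. Chenciner and Montgomery [4] proved the following theorem. We write $u\wedge v$ for the determinant of two plane vectors.

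**Theorem.** *For every $T>0$ there is a smooth loop $q=(x,y):\mathbb R/T\mathbb Z\to\mathbb R^2$ with $q(0)=0$ and the following properties.*

1. *$q(t)+q(t+T/3)+q(t+2T/3)=0$ for all $t$.*
2. *$q(t+T/2)=(-x(t),y(t))$ and $q(T/2-t)=(x(t),-y(t))$.*
3. *$\big(q(t+2T/3),\,q(t+T/3),\,q(t)\big)$ is a collision-free solution of Newton's equations with zero angular momentum.*
4. *The loop is a figure eight with star-shaped lobes. Precisely, on $(0,T/2)$ we have $q\wedge\dot q>0$, and the polar angle of $q$ increases from $-\alpha$ to $\alpha$, where $0<\alpha<\pi/2$. The loop is immersed, and its only self-intersection is a transverse crossing at the origin.*

### Earlier proofs

The proof in [4] minimizes the action in the space of triangle shapes. It excludes collisions by Gordon's theorem on the Kepler problem [7] and a numerical integration along an equipotential curve. It then recovers the planar motion by an area rule.

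Chen [2] improved the collision bound and removed the computer, using test paths made of great circles of the shape sphere. Zhang and Zhou [15] gave the shortest existence proof I know of. It applies Gordon's theorem to the three pairs of bodies along a symmetric loop and compares the result with a test loop (I follow the account in [3, §4.2]). The shape of the curve needs a separate argument. This is [4, Lemma 7], which uses reflections in shape space. Fujiwara and Montgomery [6] work out the ordering of the mutual distances and the quadrant of each body, and go on to prove that the lobes are convex.

Other approaches rest on local deformation theorems for collisions [3, 5, 10, 12, 14] or on interval arithmetic [8]. Uniqueness of the minimizer was open until Stavriianov's recent computer-assisted proof [13], which checks about $10^9$ interval boxes.

### What is new

The simplification comes from two ideas, neither of which I have found in the literature on the eight.

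* **A test loop with an exact action.** Lissajous curves are the usual first approximation to the eight. For the amplitude ratio $2\sqrt2:1$, the mutual distances are trigonometric polynomials and the normalized action is exactly $4/3$. This two-line calculation replaces Lemmas 2–5 of [4] and their numerical integration. No estimate of a test path remains.

* **Less symmetry and more room.** We ask only that the choreography be odd, and let it take values in a Hilbert space. Two minimizers can then be placed in orthogonal subspaces and averaged. This gives uniqueness, and uniqueness gives property 2. The eight is thus a minimizer in a larger class than in [4]. As a result, a single cut-and-reflect argument in the plane works on a whole sixth of the period. Property 4 follows with no reduction by rotations and no case analysis of orderings or quadrants.

The proof uses only calculus, Fourier series, Fatou's lemma and uniqueness for ordinary differential equations in finite dimension.

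Several ingredients are borrowed, and all are proved below. The bound in Step 3 is that of Gordon and Zhang–Zhou, obtained here directly from the AM–GM inequality. The reflection principle in Step 7 and the torque formula in Step 8 come from [4]. The averaging in Step 2 is a vector form of the classical convexity argument for uniqueness of ground states (compare [9, Theorem 7.8]). Treating the $n$-body problem in any dimension through mutual distances is the viewpoint of Albouy and Chenciner [1].

## 2. Proof of the theorem

### Setting

If $x(t)$ solves Newton's equations, so does $\lambda^{2/3}x(t/\lambda)$. We may therefore take $T=2\pi$. Put $\omega=2\pi/3$. For a $2\pi$-periodic function $f$, write $f_\pm(t)=f(t\pm\omega)$, and let $\langle f\rangle$ be its mean.

Let $E$ be the real Hilbert space $\ell^2$, with its usual subspaces $\mathbb R^1\subset\mathbb R^2\subset\cdots$. Let $\Lambda$ be the space of $2\pi$-periodic $H^1$ loops $q$ in $E$ such that
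$$q(-t)=-q(t),\qquad q+q_++q_-=0. \tag{1}$$
Equivalently,
$$q(t)=\sum_{k\ge1,\ 3\nmid k}c_k\sin kt,\qquad c_k\in E,\qquad \sum k^2|c_k|^2<\infty .$$

The three bodies are at $q,q_+,q_-$. Put
$$d=q_+-q_-=\sum 2\sin(k\omega)\,c_k\cos kt,\qquad r=|d| .$$
Then $d$ is even and has mean zero. Since $2\sin k\omega=\pm\sqrt3$, we have $\langle|\dot d|^2\rangle=3\langle|\dot q|^2\rangle$.

The three mutual distances are $r$, $r_+=|q-q_-|$ and $r_-=|q-q_+|$. So the Lagrangian action over one period is $6\pi A(q)$, where
$$A(q)=\Big\langle \frac{|\dot q|^2}{2}+\frac1r\Big\rangle=\Big\langle \frac{|\dot d|^2}{6}+\frac1r\Big\rangle=\frac14\sum k^2|c_k|^2+\Big\langle\frac1r\Big\rangle\in(0,\infty].$$
A *minimizer* means a minimizer of $A$ on $\Lambda$.

### Step 1. A minimizer exists, and $\min A\le 4/3$

For the loop $\frac13\big(2\sqrt2\,\sin t,\ \sin 2t\big)$ we have
$$3r^2=8\cos^2t+\cos^22t=(2+\cos 2t)^2,$$
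and so
$$A=\frac13+\Big\langle\frac{\sqrt3}{2+\cos 2t}\Big\rangle=\frac13+1=\frac43 .$$

Now take a minimizing sequence. Linear isometries preserve $A$, so by Gram–Schmidt we may assume that each loop in the sequence has $c_k\in\mathbb R^k$ for all $k$. The sums $\sum k^2|c_k|^2$ are bounded by a constant $C$. Hence every $c_k$ converges along a diagonal subsequence. By Cauchy–Schwarz, $\sum_{k>N}|c_k|\le\sqrt{C/N}$, so this subsequence of loops converges uniformly. Fatou's lemma, applied to $\sum k^2|c_k|^2$ and to $\langle1/r\rangle$, shows that the limit lies in $\Lambda$ and is a minimizer.

### Step 2. All minimizers have the same $r$, and it has period $\pi$

Let $p$ and $q$ be minimizers, with distance functions $r_p$ and $r_q$. The loop $(p,q)/\sqrt2$ in $E\oplus E\cong E$ satisfies (1). Its kinetic term is the average of those of $p$ and $q$. By strict convexity of $s\mapsto s^{-1/2}$, its potential term satisfies
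$$\Big(\frac{r_p^2+r_q^2}{2}\Big)^{-1/2}\le\frac12\Big(\frac1{r_p}+\frac1{r_q}\Big),$$
with strict inequality wherever $r_p\ne r_q$. Its action cannot be below the minimum, so the continuous functions $r_p$ and $r_q$ are equal.

The loop $q(t+\pi)$ lies in $\Lambda$ and has the same action as $q$. Hence $r(t+\pi)=r(t)$.

### Step 3. Minimizers have no collisions

Suppose that $r$ vanishes somewhere, and let $R=\max r$. As $A$ is finite, $r>0$ almost everywhere. Since $|\dot r|\le|\dot d|$, the AM–GM inequality gives, almost everywhere,
$$\frac{|\dot d|^2}{6}+\frac1r\ \ge\ \frac1R+\frac{2}{\sqrt6}\,|\dot r|\sqrt{\frac1r-\frac1R}.$$
By Step 2, $r$ crosses the interval $[0,R]$ at least four times in a period $2\pi$. The substitution $s=R\sin^2u$ gives $\int_0^R\sqrt{1/s-1/R}\,ds=\pi\sqrt R/2$. Taking means and using AM–GM again,
$$A(q)\ \ge\ \frac1R+2\sqrt{\frac R6}\ \ge\ \frac{3}{\sqrt[3]{6}}\ >\ \frac32 .$$
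This contradicts Step 1.

### Step 4. Minimizers solve Newton's equations

By Step 3, the force
$$F=\frac{q_+-q}{|q_+-q|^3}+\frac{q_--q}{|q_--q|^3}=\Big(\frac d{r^3}\Big)_+-\Big(\frac d{r^3}\Big)_-$$
is continuous, and $A$ is differentiable at $q$. For every $h\in\Lambda$,
$$0=\Big\langle\dot q\cdot\dot h-\frac{d}{r^3}\cdot(h_+-h_-)\Big\rangle=\langle\dot q\cdot\dot h+F\cdot h\rangle .$$
Like $q$, the function $F$ satisfies (1), so its Fourier series contains only the terms $\sin kt$ with $3\nmid k$. Taking $h=e\sin kt$ with $e\in E$ shows that their coefficients are $-k^2c_k$. Thus $\ddot q=F$. It follows that $q$ is smooth and that $(q,q_+,q_-)$ solves Newton's equations.

### Step 5. The minimizer is planar and unique up to isometry

Put $a=q(\omega)$ and $b=\dot q(0)$. Since $q$ is odd and $\dot q$ is even, (1) shows that at $t=0$
$$(q,q_+,q_-)=(0,\,a,\,-a),\qquad(\dot q,\dot q_+,\dot q_-)=(b,\,-b/2,\,-b/2). \tag{2}$$

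Let $e$ be orthogonal to $a$ and $b$. By Newton's equations, the three real functions $e\cdot q$ and $e\cdot q_\pm$ solve a homogeneous linear system with zero initial data. They therefore vanish, and the motion stays in the span of $a$ and $b$.

*The loop does not lie in a line*, because $d$ has mean zero and never vanishes. So $a$ and $b$ span a plane. The angular momentum is conserved, and it is zero by (2).

Since $3q=(q-q_+)+(q-q_-)$, the parallelogram law gives $9|q|^2=2r_+^2+2r_-^2-r^2$. By Step 2, the function $f=|q|^2$ is then the same for all minimizers. So are the numbers
$$|a|^2=f(\omega),\qquad a\cdot b=-\dot f(\omega),\qquad |b|^2=\tfrac12\ddot f(0).$$
Given two minimizers, a linear isometry between their planes therefore matches their initial data (2). By uniqueness for Newton's equations, it carries one minimizer to the other.

### Step 6. The mirror symmetry

Fix a minimizer $q$ and identify its plane with $\mathbb R^2$. By Step 5, $q(t+\pi)=Sq(t)$ for some $S\in O(2)$. The values of $q$ span the plane, so $S^2=1$.

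* If $S=-1$, then $d(\pi/2)=-d(-\pi/2)=-d(\pi/2)$, which is a collision.
* If $S=1$, then $q(t/2)$ lies in $\Lambda$ and has distance function $r(t/2)$. It has the same mean potential as $q$ and a quarter of the kinetic term, which contradicts minimality.

So $S$ is a reflection. Choose axes in which $S(x,y)=(-x,y)$. Then
$$q(\pi-t)=Sq(-t)=-Sq(t)=(x(t),-y(t)).$$
Properties 1–3 are now proved.

### Step 7. For $0<s<\pi/3$, the bodies are not collinear at time $s$, and $r_+(s)\ne r_-(s)$

Otherwise the triangle at time $s$ has an axis of symmetry through $q(s)$. This axis contains the centre of mass $0$. Let $g$ be the reflection in it. Then
$$g\,q(s+\varepsilon j\omega)=q(s+j\omega)\qquad(j=0,\pm1),$$
where $\varepsilon=1$ in the collinear case and $\varepsilon=-1$ in the isosceles case. Since $q$ is odd, the same holds with $-s$ in place of $s$.

As $2s<\omega$, we can define a continuous loop $p$ by
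$$p(t+j\omega)=g\,q(t+\varepsilon j\omega)\qquad(|t|\le s,\ \ j=0,\pm1),$$
and $p=q$ elsewhere. This loop is odd. At each time its three bodies are those of $q$, possibly reflected and relabelled. So $p\in\Lambda$ and $A(p)=A(q)$. By Step 4, $p$ also gives a solution of Newton's equations.

The two solutions agree for $s<t<\omega-s$, so $p=q$. This says that the solutions $\big(g\,q(t+\varepsilon j\omega)\big)_j$ and $\big(q(t+j\omega)\big)_j$ agree for $|t|\le s$, and hence for all $t$. Taking $j=0$ shows that the whole loop lies on the axis of $g$. This contradicts Step 5.

### Step 8. The loop is an eight

Let $L=q\wedge\dot q$. Newton's equations and $q\wedge q_-=-q\wedge q_+$ give
$$\dot L=(q\wedge q_+)\big(r_-^{-3}-r_+^{-3}\big).$$
By Step 7, neither factor vanishes on $(0,\pi/3)$. Also $L(0)=0$. Reversing the $y$-axis if necessary, we get $L>0$ on $(0,\pi/3]$.

The symmetries give $L(-t)=-L(t)$ and $L(\pi-t)=L(t)$. The vanishing of the angular momentum $L+L_++L_-$ therefore reads
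$$L(2\pi/3-t)=L(t)+L(\pi/3-t).$$
The right side is positive for $0\le t\le\pi/3$. So $L>0$ on $(0,2\pi/3]$, and by symmetry on $(0,\pi)$.

On $(0,\pi)$, then, $q\ne0$ and its polar angle $\theta$ is strictly increasing. The point $q(\pi/2)$ lies on the $x$-axis. Replacing $q$ by $-q$ if necessary, we may take $\theta(\pi/2)=0$. Then $\theta(\pi-t)=-\theta(t)$, so $\theta$ runs over an interval $(-\alpha,\alpha)$.

To bound $\alpha$, note that (1) gives $r_+^2-r_-^2=3\big(|q_-|^2-|q_+|^2\big)$. This has no zero on $(0,\pi/3)$ by Step 7. It is positive at $\pi/3$, where $q_+=q(\pi)=0$. Hence $|q_+|<|q_-|$ on $(0,\pi/3]$, and on that interval
$$q(t)\cdot q(2\pi/3-t)=-q\cdot q_-=|q_-|^2+q_+\cdot q_->0 .$$
The angle $\theta(2\pi/3-t)-\theta(t)$ thus has positive cosine. It vanishes at $t=\pi/3$, so it stays below $\pi/2$. Letting $t\to0$ gives
$$\alpha\le\pi/2-\theta(2\pi/3)<\pi/2 .$$

The arc $q|_{(0,\pi)}$ therefore lies in the half-plane $x>0$ and meets each ray from the origin at most once. The arc $q|_{(\pi,2\pi)}$ is its mirror image in $x<0$. Both arcs are immersed, because $L\neq0$ on them. At $t=0$ and $t=\pi$ the loop passes through the origin with velocities $|b|(\cos\alpha,-\sin\alpha)$ and $|b|(-\cos\alpha,-\sin\alpha)$. These are linearly independent, since $b\ne0$ and $0<\alpha<\pi/2$. This proves property 4 and the theorem. ∎

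## 3. A by-product: uniqueness

**Corollary.** *In $\mathbb R^n$, $n\ge2$, the eight is the only minimizer of the action among $2\pi$-periodic $H^1$ loops satisfying (1), up to linear isometries. Among planar loops with properties 1 and 2, the minimizers are exactly the four loops $(\pm x,\pm y)$.*

*Proof.* Each class lies in $\Lambda$ and contains the minimizer $q=(x,y)$ found above. Its minimizers are therefore minimizers on $\Lambda$, and by Step 5 they are isometric images of $q$. For $M\in O(2)$, the loop $Mq$ has property 2 exactly when $M$ commutes with $S$, that is, when $M=\mathrm{diag}(\pm1,\pm1)$. ∎

The second assertion is Theorem 1 of [13], proved there with a computer. That paper also proves nondegeneracy of the minimizer, which we do not address. Chenciner [3, §4.2(iii)] asked whether minimizers under the subgroups $D_3$ or $\mathbb Z/6\mathbb Z$ have the full symmetry of the eight. The first assertion, with $n=2$, answers yes for $D_3$.
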